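# The Optimal Reproduction of a Source with Memory: Uniqueness and Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shannon's random codebooks reach the rate-distortion function $R(D)$ by drawing their words from an optimal reproduction distribution. For sources with memory this distribution is understood only in cases that can be solved explicitly. We show that it is unique for every finite-alphabet weak Bernoulli source with positive conditional probabilities under Hamming distortion, at every nontrivial distortion level. The same holds under squared error for real-valued sources with a density and finite mutual information between past and future. For these sources $R(D)$ is strictly convex and continuously differentiable, and all asymptotically optimal codes have the same limiting statistics. If the source is mixing, the optimal reproduction is a Kolmogorov process. These results follow from an infinite-length version of the classical exponential formula for the optimal test channel. We prove it on abstract alphabets and for unbounded distortion measures, assuming only that the past and future of the source have a joint density with respect to their marginals. No mixing rate is needed.

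## I. Introduction

Let a stationary ergodic source with law $\mathbb P$ be compressed to distortion $D$ by a random codebook whose words are drawn from a stationary law $\mathbb Q$. The number of words needed is governed by the probability $Q_n(B_n(X_1^n,D))$ that one word lies within distortion $D$ of the source string. The generalized asymptotic equipartition property (AEP) identifies its exponent:

$$-\frac1n\log Q_n\bigl(B_n(X_1^n,D)\bigr)\to R_\infty(\mathbb P,\mathbb Q,D)\quad\text{a.s.}\tag{1}$$

See [10] for a survey. Harrison [15] determined exactly when (1) holds for abstract alphabets, unbounded distortion measures and a class of strongly mixing codebooks.

The exponent in (1) is never less than $R(D)$, so the central question is which codebook law is best. For a memoryless source the answer goes back to Shannon [23]. An optimal test channel at slope $-\lambda$ has the form

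$$W(dy\mid x)=\frac{e^{-\lambda\rho(x,y)}\,Q^*(dy)}{Z(x)},\tag{2}$$

and $Z$ is the same for all optimal channels [5], [9]. The differentiability of $R(D)$ follows from (2). So does the uniqueness of $Q^*$ for the usual distortion measures, which in turn determines the statistics of good codes [17], [21], [24]. The law $Q^*$ is also what lossy maximum likelihood estimation tries to learn [16].

With memory, $R(D)$ is an infimum over stationary test channels [14], but much less is known about the minimizers. Gaussian sources can be solved explicitly. Gray [12], [13] solved finite Markov sources up to a critical distortion, below which the Shannon lower bound is tight. Above it one has bounds [6], [25] and computations for finite blocks. Even for the binary symmetric Markov source, the recent limit theorem in [19] has to assume that $R$ is differentiable at the given point. To our knowledge, uniqueness and strict convexity above the critical distortion were also open for that source. The convexity arguments that work for one block do not pass to the limit, because the information rate is affine in the stationary channel.

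This paper settles these questions for a broad class of sources. Formula (2) has no direct meaning for infinite sequences, but its ratio at two source sequences that differ in finitely many places does. We prove that every optimal stationary channel satisfies this ratio form, with one normalizing function common to all of them. Inverting the kernel $e^{-\lambda\rho}$ then recovers the channel.

Section II states the ratio formula, and Section III the uniqueness theorem. Section IV gives consequences for codes and for the exponent in (1). Proofs are collected in Section V.

The argument has two main steps. First, splicing codebooks at places where the source is weakly dependent shows that the random coding costs of two optimal channels differ by a tight amount, however long the block. Second, an integration by parts shows that this is impossible unless both costs respond identically to every local change of the source.

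Several ideas come from elsewhere. That local optimality forces a Gibbs property is the principle of Lanford and Ruelle [20]; see [2] for a relative version. Those theorems do not apply here, because the source marginal is fixed while the objective also contains the entropy of the unknown reproduction. Splicing two conditionally independent optimizers is used in [22]. Bounded interaction across a cut is a classical reason for uniqueness in one dimension [8]. Comparing a boundary estimate with fluctuations caused by disorder is the strategy of [1].

## II. Characterization of optimal test channels

The source alphabet $S$ and reproduction alphabet $T$ are standard Borel spaces, and $\rho:S\times T\to[0,\infty)$ is measurable. The source $X=(X_i)_{i\in\mathbb Z}$ is stationary and ergodic with law $\mathbb P$. We write $P_n$ for the law of $X_1^n$ and $P=P_1$. Logarithms are natural, $H(\cdot\|\cdot)$ is relative entropy, and $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$. For a finite interval $J\subset\mathbb Z$ put

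$$d_J(x,y)=\sum_{i\in J}\rho(x_i,y_i),\qquad d_n=d_{[1,n]}.$$

The rate-distortion function is

$$R(D)=\inf_{n\ge1}\ \frac1n\inf\bigl\{I(X_1^n;Y_1^n):E\,d_n(X,Y)\le nD\bigr\}.$$

The outer infimum is also a limit, and $R$ is convex and nonincreasing. We assume that $R$ is finite somewhere. Let $(D_{\min},D_{\max})$ be the largest open interval on which $R$ is finite and strictly decreasing.

A *test channel* is a stationary law $\mathbb W$ of a pair of processes $(X,Y)$ with $X\sim\mathbb P$. We write $m_x$ for the conditional law of the whole sequence $Y$ given $X=x$, and

$$D(\mathbb W)=E\rho(X_0,Y_0),\qquad I(\mathbb W)=\limsup_{n\to\infty}\frac1nI(X_1^n;Y_1^n).$$

Always $I(\mathbb W)\ge R(D(\mathbb W))$. The channel *achieves* $R(D)$ if $D(\mathbb W)\le D$ and $I(\mathbb W)\le R(D)$. For $\lambda>0$ it is *$\lambda$-optimal* if

$$I(\mathbb W)+\lambda D(\mathbb W)=F(\lambda):=\inf_D\,[R(D)+\lambda D].$$

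A channel that achieves $R(D)$ at some $D\in(D_{\min},D_{\max})$ has distortion exactly $D$ and positive rate. It is $\lambda$-optimal whenever $-\lambda$ is a subgradient of $R$ at $D$.

Let $\mathbb P^-$ and $\mathbb P^+$ be the laws of $X_{\le0}$ and $X_{\ge1}$. We call the source *regular* if

$$\mathbb P\ll\mathbb P^-\times\mathbb P^+.$$

The following ergodic sources are regular:

- Markov chains with transition densities, and their images under memoryless channels. This includes all finite-state hidden Markov sources.
- Sources with $I(X_{\le0};X_{\ge1})<\infty$.
- Weak Bernoulli (that is, $\beta$-mixing) sources on countable alphabets, however slow the mixing. See Section V-A.

For a finite interval $\Delta$, let $\gamma_\Delta(\cdot\mid x)$ be the conditional law of $X_\Delta$ given the remaining coordinates. Obtain $X'$ from $X$ by redrawing $X_\Delta$ from this law. The law $\Pi_\Delta$ of $(X,X')$ is symmetric. Put

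$$\kappa_\Delta(x,x',y)=\lambda\,[d_\Delta(x',y)-d_\Delta(x,y)].$$

**Theorem 1.** *Let the source be regular and let $\lambda>0$. For each finite interval $\Delta$ there is a measurable function $z_\Delta$ with values in $(0,\infty)$, depending only on $\mathbb P$, $\rho$ and $\lambda$, such that every $\lambda$-optimal test channel satisfies*

$$m_{x'}(dy)=\frac{e^{-\kappa_\Delta(x,x',y)}}{z_\Delta(x,x')}\;m_x(dy)\qquad\text{for }\Pi_\Delta\text{-a.e. }(x,x').\tag{3}$$

For a memoryless source, (3) holds with $z_\Delta=\prod_{i\in\Delta}Z(x_i')/Z(x_i)$. The theorem assumes nothing about the dependence structure of $Y$.

**Corollary 2.** *Let the source be regular and $D\in(D_{\min},D_{\max})$. In a channel that achieves $R(D)$, the process $Y$ is never a function of $X$. In particular, no finite-valued stationary code, even with an infinite window, has distortion at most $D$ and output entropy rate $R(D)$.*

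The function $z_\Delta$ can be found from finite blocks. For a probability measure $Q$ on $T^n$ define

$$Z_Q(x)=\int e^{-\lambda d_n(x,y)}\,Q(dy),\qquad j_Q=-\log Z_Q .$$

Thus $j_Q(x)-\lambda nD$ is the Chernoff lower bound on $-\log Q(B_n(x,D))$. Let $\theta$ denote the shift.

**Proposition 3.** *Let $S$ and $T$ be finite and the source regular. Suppose that the laws $\tilde Q_n$ on $T^n$ satisfy $Ej_{\tilde Q_n}(X_1^n)=nF(\lambda)+o(n)$. Choose $i$ uniformly subject to $\Delta+i\subset[1,n]$, and then $(X,X')\sim\Pi_{\Delta+i}$. Then*

$$E\left|\frac{Z_{\tilde Q_n}(X')}{Z_{\tilde Q_n}(X)}-z_\Delta(\theta^iX,\theta^iX')\right|\to0 .$$

## III. Uniqueness

Even for a memoryless source, two different reproduction laws can give the same $Z$. We exclude this as follows. Call $(\mathbb P,\rho)$ *identifiable at $\lambda$* if, for every finite interval $\Delta$ and $\mathbb P$-a.e. $x$, two measures on $T^\Delta$ coincide whenever their transforms

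$$a\mapsto\int e^{-\lambda d_\Delta(a,y)}\,\mu(dy)\tag{4}$$

are finite and equal for $\gamma_\Delta(\cdot\mid x)$-a.e. $a$. Call it *identifiable* if this holds for every $\lambda>0$.

**Theorem 4.** *Let the source be regular and let $(\mathbb P,\rho)$ be identifiable at $\lambda$. Then there is at most one $\lambda$-optimal test channel, and it is ergodic. If the source is mixing, the pair $(X,Y)$ has completely positive entropy under this channel.*

Completely positive entropy means that every nonconstant finite-valued stationary coding has positive entropy rate. It is equivalent to the Kolmogorov property and implies mixing of all orders [11].

**Proposition 5.** *A regular source is identifiable in each of the following cases.*

*(a) $S=T$ is finite, $\rho$ is Hamming distortion, and each $\gamma_\Delta(\cdot\mid X)$ a.s. gives positive mass to every word.*

*(b) $S=T=\mathbb R^k$, $\rho$ is squared error, and $X_0$ has a Lebesgue density.*

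Case (a) includes Markov chains with positive transitions and finite-state hidden Markov sources with positive emissions.

To guarantee that a minimizer exists we use the following condition.

**(C)** $S$ and $T$ are Polish and $\rho$ is lower semicontinuous. For every compact $A\subset S$ and $c<\infty$, the set $\{y:\rho(x,y)\le c\text{ for some }x\in A\}$ is relatively compact. Finally, $I(X_1;X_{\le0})<\infty$.

Condition (C) is automatic for finite alphabets. For squared error on $\mathbb R^k$ only its last requirement needs checking.

**Theorem 6.** *Let the source be regular and assume (C). On $(D_{\min},D_{\max})$ the function $R$ is continuously differentiable, and each value $R(D)$ is achieved. If $(\mathbb P,\rho)$ is also identifiable, then $R$ is strictly convex there, and each $R(D)$ is achieved by exactly one test channel $\mathbb W_D$.*

We write $\mathbb Q_D^*$ for the law of $Y$ under $\mathbb W_D$.

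Positivity cannot be omitted in case (a). Concatenate independent uniform words from $\{100,010,001\}$, with a uniformly random origin. This binary source is regular. Take $\lambda=\log2$. For each $y\in\{0,1\}^3$, the mean of $2^{-d_3(x,y)}$ over the three source words is at most $1/2$. Jensen's inequality therefore gives $F(\lambda)\ge\frac13\log2$.

Two channels attain this value. One is $Y\equiv0$, with rate $0$ and distortion $\frac13$. The other keeps each word with probability $\frac23$ and replaces it by each of the other two with probability $\frac16$; its rate is $\frac19\log2$ and its distortion is $\frac29$. So uniqueness fails, and $R$ is linear on $[\frac29,\frac13]$.

## IV. Consequences for codes and codebooks

In the next two results we assume regularity, identifiability and (C), and fix $D\in(D_{\min},D_{\max})$.

**Theorem 7.** *(a) For each $n$ let $Y_1^n$ be jointly distributed with $X_1^n$, and suppose that*

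$$\limsup_n\frac1nE\,d_n(X,Y)\le D,\qquad\limsup_n\frac1nI(X_1^n;Y_1^n)\le R(D).$$

*Then for each $k$ and each bounded continuous $g$ on $S^k\times T^k$,*

$$\frac1n\sum_{i=0}^{n-k}g(X_{i+1}^{i+k},Y_{i+1}^{i+k})\to\int g\,d\mathbb W_D\quad\text{in }L^1.\tag{5}$$

*(b) Let $S$ and $T$ be finite. For each $n$ let $Y_1^n$ be the reproduction given by a prefix code that spends $L_n(X_1^n)$ nats. If $\limsup L_n/n\le R(D)$ and $\limsup d_n(X,Y)/n\le D$ a.s., then (5) holds a.s.*

Part (a) applies to every good sequence of block codes and to the solutions of the finite-block rate-distortion problems. Results of this kind were obtained in [17], [24] for memoryless sources and for sources that meet the Shannon lower bound. By part (b), any pointwise universal lossy code gives a strongly consistent estimator of $\mathbb Q_D^*$.

We now return to (1). The codebooks of [15] are the stationary laws $\mathbb Q$ such that, for some $C<\infty$ and all $n$,

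$$C^{-1}\mathbb Q(A)\mathbb Q(B)\le\mathbb Q(A\cap B)\le C\,\mathbb Q(A)\mathbb Q(B),\qquad A\in\sigma(Y_1^n),\ B\in\sigma(Y_{n+1}^\infty).\tag{6}$$

Such laws are ergodic. Theorem 4 of [15] shows that the $\liminf$ of the left side of (1) is a.s.

$$R_\infty(\mathbb P,\mathbb Q,D)=\lim_n\frac1n\inf_WH(W\|P_n\times Q_n),$$

where $W$ has first marginal $P_n$ and $E_Wd_n\le nD$.

**Corollary 8.** *If $\mathbb Q$ satisfies (6), then $R_\infty(\mathbb P,\mathbb Q,D)=R(D)$ if and only if $\mathbb Q=\mathbb Q_D^*$.*

We do not claim that $\mathbb Q_D^*$ satisfies (6). Its marginals are nevertheless nearly optimal at every block length, in a sense close to the competitive optimality of [18].

**Proposition 9.** *For each regular source there is a function $\delta(M)$, tending to $0$ as $M\to\infty$, with the following property. If $Q_n$ is the law of $Y_1^n$ under a $\lambda$-optimal channel, then for all $n$ and all laws $\tilde Q$ on $T^n$,*

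$$\mathbb P\{j_{Q_n}(X_1^n)>j_{\tilde Q}(X_1^n)+M\}\le\delta(M).$$

Our arguments give no mixing rate for $\mathbb Q_D^*$, and they leave open whether it is a Bernoulli process.

## V. Proofs

The source is regular throughout, and $\lambda>0$ is fixed unless stated otherwise. A function or event is *local* if it depends on finitely many coordinates.

### A. Properties of regular sources

Let $\beta(n)$ be the distance $\|\cdot\|$ between the law of $(X_{\le0},X_{\ge n})$ and the product of its marginals.

We first check that $\beta(n)\to0$ implies regularity when $S$ is countable. Let $N$ be null for $\mathbb P^-\times\mathbb P^+$. Let $N'$ consist of the pairs $(x_{\le0},x_{>n})$ that can be completed to a point of $N$ by a word of positive conditional probability given $x_{>n}$. Then $N'$ is null for the product of the marginals. Hence $\mathbb P(N)\le\mathbb P(N')\le\beta(n+1)\to0$.

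A joint law that is absolutely continuous with respect to some product measure is absolutely continuous with respect to the product of its marginals. Applying regularity at several cuts therefore gives $P_n\ll P^n$. It also shows that $\gamma_\Delta(\cdot\mid x)\ll P^\Delta$ for a.e. $x$.

For an interval $J\supset\Delta$, let $\gamma_\Delta^J$ be the conditional law of $X_\Delta$ given $X_{J\setminus\Delta}$. Its density is the conditional expectation of the density of $\gamma_\Delta$. Martingale convergence in $L^1(P^\Delta\times\mathbb P)$ gives

$$\varepsilon(J):=E\,\|\gamma_\Delta(\cdot\mid X)-\gamma^J_\Delta(\cdot\mid X)\|\to0\qquad\text{as }J\uparrow\mathbb Z.\tag{7}$$

Let $e^{t_n}$ be the density of the law of $X_{\le n}$ with respect to $\mathbb P^-\times P_n$. This is a nonnegative martingale under $\mathbb P^-\times\mathbb P^+$. Its supremum is a.s. finite under that measure, and hence under $\mathbb P$. Thus, under $\mathbb P$,

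$$u:=\sup_{n\ge1}t_n<\infty\ \text{ a.s.},\qquad Ee^{t_n-t_N}\le1\quad(n\le N).\tag{8}$$

The variable $u$ measures the cost of cutting the source at the origin. It need not be integrable.

We also use a theorem of Berbee [4]; see [7, Sec. 4]. If a stationary ergodic process has $\lim_n\beta(n)<1$, then its two-sided tail $\sigma$-field has finitely many atoms, which generate it and are permuted cyclically by the shift. Regularity gives $\beta(1)<1$, so this applies. In particular, a mixing regular source has trivial tail.

**Lemma 10.** *If a test channel satisfies $m_{x'}=m_x$ $\Pi_\Delta$-a.e. for every $\Delta$, then $I(\mathbb W)=0$.*

*Proof.* For each event $B$, the variable $m_X(B)$ equals a conditionally independent copy of itself given $X_{\Delta^c}$. It is therefore a function of $X_{\Delta^c}$ for every $\Delta$, and so is tail measurable. If the tail has $p$ atoms, then $I(X_1^n;Y_1^n)\le\log p$. ∎

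### B. A tightness estimate

For a law $Q$ on $T^n$, define the block channel

$$v_x^Q(dy)=\frac{e^{-\lambda d_n(x,y)}}{Z_Q(x)}\,Q(dy).$$

It satisfies $H(v_x^Q\|Q)+\lambda\int d_n\,dv_x^Q=j_Q(x)$. Hence, under this channel,

$$Ej_Q(X_1^n)\ge I(X_1^n;Y_1^n)+\lambda E\,d_n\ge nF(\lambda).\tag{9}$$

Now let $\mathbb W$ be $\lambda$-optimal. Let $W_n$ be the law of $(X_1^n,Y_1^n)$ and $Q_n$ that of $Y_1^n$. All block mutual informations are finite, so we may define

$$f_n=\frac{dW_n}{d(P_n\times Q_n)},\qquad a_n=\log f_n+\lambda d_n,\qquad\ell_n=a_n-j_{Q_n}.$$

A subscript $J$ means the same function, with $n=|J|$, evaluated on the coordinates in $J$. The conditional law of $Y_1^n$ given $X_1^n=x$ is

$$w_x=f_n(x,\cdot)\,Q_n=e^{\ell_n(x,\cdot)}\,v_x^{Q_n}.$$

This formula and optimality give, respectively,

$$Ee^{-\ell_n}\le1,\qquad\limsup_n\frac1nEa_n=F(\lambda).\tag{10}$$

**Lemma 11.** *For all $n$, all laws $\tilde Q$ on $T^n$ and all $M>0$,*

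$$\mathbb W\{a_n-j_{\tilde Q}>M\}\le\frac8M+2\,\mathbb P\{u>M/4\}.$$

*Proof.* Divide $[1,N]$, with $N=Kn$, into consecutive blocks $A_1,\dots,A_K$ of length $n$. A set $\sigma\subset\{1,\dots,K\}$ divides $[1,N]$ into *pieces*. These are the blocks $A_k$ with $k\in\sigma$, together with the maximal intervals formed by the other blocks, which we call *gaps*.

Let $Q^\sigma$ be the product measure with factor $\tilde Q$ on each selected block and factor $Q_{|J|}$ on each gap $J$. Put $\hat Q=2^{-K}\sum_\sigma Q^\sigma$. Then $j_{\hat Q}\le K\log2+j_{Q^\sigma}$ for every $\sigma$.

Apply this to the random set $\sigma^*$ of all $k$ such that

$$a_{A_k}-j_{\tilde Q}(X_{A_k})>M,\qquad u\circ\theta^{(k-1)n}\le M/4,\qquad u\circ\theta^{kn}\le M/4 .$$

We obtain

$$j_{\hat Q}\le K\log2-M|\sigma^*|+\sum_{\text{pieces }J}a_J-\sum_{\text{gaps }J}\ell_J.\tag{11}$$

We bound the two sums in turn.

*The gaps.* Put $\eta=\log\bigl(1+\sum_{r\ge1}e^{-r-\ell_{rn}}\bigr)$. Then $\eta\ge0$, and $E\eta\le\log2$ by (10) and Jensen's inequality. A gap $J$ of $r$ blocks that begins just after time $s$ has $-\ell_J\le r+\eta\circ\theta^s$. Therefore

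$$E\Bigl[-\sum_{\text{gaps}}\ell_J\Bigr]\le K+K\log2.\tag{12}$$

*The pieces.* Let $p_J$ be the density of $X_J$ with respect to $P^J$. Then $b_J=p_Jf_J$ is the conditional density of $X_J$ given $Y_J$. Distortion is additive, so

$$\sum_{\text{pieces}}a_J-a_N=\log\frac{\prod_Jb_J}{b_N}+\log\frac{p_N}{\prod_Jp_J}.\tag{13}$$

For a fixed $\sigma$ and a.e. $y$, the product $\prod_Jb_J$ is a probability density in $x$. Hence $E[\prod_Jb_J/b_N]\le1$. Bound the ratio for $\sigma^*$ by the sum of the ratios over all $2^K$ sets. Jensen's inequality then shows that the first term on the right of (13) has mean at most $K\log2$.

For the second term, let $s(J)$ be the time just before $J$. The chain rule for the conditional density of $X_1^N$ given $X_{\le0}$ reads

$$p_Ne^{t_N}=\prod_Jp_J\exp\bigl(t_{|J|}\circ\theta^{s(J)}\bigr).$$

There are at most $2|\sigma^*|$ pieces after the first. Each begins at an end of a selected block, so its exponent is at most $M/4$. The first piece has length $kn$ for some $k\le K$. Consequently

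$$\log\frac{p_N}{\prod_Jp_J}\le\frac M2|\sigma^*|+\log\sum_{k=1}^Ke^{t_{kn}-t_N}.$$

By (8), the last logarithm has mean at most $\log K$.

Take expectations in (11), and apply (9) to $\hat Q$. With (12) and the bounds on (13), this gives

$$\frac M2E|\sigma^*|\le Ea_N-NF(\lambda)+K(1+3\log2)+\log K .$$

By stationarity, $E|\sigma^*|=K\,\mathbb W\{1\in\sigma^*\}$. Divide by $K$ and let $K\to\infty$ with $n$ fixed. Since $1+3\log2<4$, (10) gives $\mathbb W\{1\in\sigma^*\}\le8/M$. Removing the two conditions on $u$ proves the lemma. ∎

Taking $\tilde Q=Q_n$ and using (10), we see that $(\ell_n)$ is tight. The identity

$$j_{Q_n}-j_{\tilde Q}=(a_n-j_{\tilde Q})-\ell_n$$

proves **Proposition 9**, with $\delta(2M)=8/M+2\mathbb P\{u>M/4\}+e^{-M}$.

Let $\tilde{\mathbb W}$ be a second $\lambda$-optimal channel, realized with the same $X$, and mark its quantities with tildes. Then

$$a_n-\tilde a_n=(a_n-j_{\tilde Q_n})-\tilde\ell_n$$

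is bounded above in probability. Exchanging the channels gives

$$\bigl(a_n(X,Y)-\tilde a_n(X,\tilde Y)\bigr)_{n\ge1}\ \text{ is tight.}\tag{14}$$

### C. Local changes of the source

Fix $\Delta$ and omit it from $\Pi$, $\gamma$ and $\kappa$. For a $\lambda$-optimal channel put

$$\alpha=\Pi(dx,dx')\,m_x(dy),\qquad\alpha^*=\Pi(dx,dx')\,m_{x'}(dy).$$

Exchanging $x$ and $x'$ turns each of these measures into the other.

For a finite interval $J\supset\Delta$, define a law $\alpha^J$ on the coordinates in $J$ by taking $(X,Y)\sim\mathbb W$ and drawing $X'_\Delta$ from $\gamma^J(\cdot\mid X)$. Drawing from $\gamma(\cdot\mid X)$ instead gives the restriction of $\alpha$. Thus

$$\|\alpha^J-\alpha|_J\|\le\varepsilon(J).\tag{15}$$

A subscript $i$ on a function or event will mean its translate by $i$.

**Lemma 12.** *The measures $\alpha$ and $\alpha^*$ are equivalent.*

*Proof.* By symmetry it suffices to prove $\alpha\ll\alpha^*$.

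When $\Delta+i\subset[1,n]$, let $\alpha_{n,i}$ be the translate by $i$ of $\alpha^{[1,n]-i}$, and put $\varepsilon_{n,i}=\varepsilon([1,n]-i)$. By (7), the average of $\varepsilon_{n,i}$ over $i$ tends to $0$. We have $\alpha_{n,i}=\Pi_{n,i}(dx,dx')\,w_x(dy)$, where $\Pi_{n,i}$ is symmetric with marginals $P_n$.

Write $v=v^{Q_n}$ and $Z=Z_{Q_n}$. We compare $\alpha_{n,i}$ with

$$\nu_{n,i}=\Pi_{n,i}(dx,dx')\,v_{x'}(dy).$$

The definitions give

$$\frac{d\alpha_{n,i}}{d\nu_{n,i}}=e^{\ell_n(x,y)+\kappa_i}\,\frac{Z(x')}{Z(x)},\qquad\frac{Z(x')}{Z(x)}=\int e^{-\kappa_i}\,dv_x\ge\int e^{-\ell_n-\kappa_i}\,dw_x.\tag{16}$$

*The density in (16) is bounded with high probability.* Given $\delta>0$, choose $c$ such that $\alpha\{\kappa>c\}\le\delta$ and $\mathbb W\{\ell_n>c\}\le\delta$ for all $n$. By (15),

$$\alpha_{n,i}\{\ell_n+\kappa_i>2c\}\le\delta':=2\delta+\varepsilon_{n,i}.$$

Markov's inequality and (16) give $Z(x')/Z(x)\ge e^{-2c}/2$ outside a set of $\Pi_{n,i}$-measure $2\delta'$. Since $\Pi_{n,i}$ is symmetric, also $Z(x')/Z(x)\le2e^{2c}$ outside a set of measure $2\delta'$. With $M=2e^{4c}$, every event $A$ therefore satisfies

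$$\alpha_{n,i}(A)\le6\delta+3\varepsilon_{n,i}+M\nu_{n,i}(A).\tag{17}$$

*Averaging over $i$.* Let $B$ be a local event, depending on the coordinates in an interval $J\supset\Delta$. Define

$$g(x',y)=\gamma^J\bigl(\{x_\Delta:(x,x',y)\in B\}\mid x'\bigr),$$

where $x$ agrees with $x'$ off $\Delta$. This function is local, takes values in $[0,1]$, and satisfies $E_{\mathbb W}g\le\alpha^*(B)+\varepsilon(J)$. Let $\operatorname{ave}_i$ denote the average over all $i$ with $J+i\subset[1,n]$, and put $\bar g=\operatorname{ave}_ig_i$. Fix $\tau>0$.

Under $\alpha_{n,i}$, the pair $(x,y)$ has law $W_n$, and $|\bar g(x',y)-\bar g(x,y)|=O(1/n)$. Hence

$$\alpha_{n,i}\{\bar g(x',y)>\tau\}\le\frac{\alpha^*(B)+\varepsilon(J)+O(1/n)}{\tau}.\tag{18}$$

Under $\nu_{n,i}$, the pair $(x',y)$ has law $P_n(dx')v_{x'}(dy)$, which does not depend on $i$. The kernel that then produces $x$ differs from the translate of $\gamma^J$ by at most $\varepsilon(J)+\varepsilon_{n,i}$ in mean. Hence

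$$\begin{aligned}\operatorname{ave}_i\nu_{n,i}\bigl(B_i\cap\{\bar g(x',y)\le\tau\}\bigr)&\le E\bigl[\bar g\,\mathbf 1\{\bar g\le\tau\}\bigr]+\varepsilon(J)+o(1)\\&\le\tau+\varepsilon(J)+o(1).\end{aligned}\tag{19}$$

Apply (17) to the events in (19), add (18), and average over $i$. By (15), $\operatorname{ave}_i\alpha_{n,i}(B_i)\to\alpha(B)$. Letting first $n\to\infty$ and then $J\uparrow\mathbb Z$, we get

$$\alpha(B)\le6\delta+M\tau+\alpha^*(B)/\tau .$$

The constant $M$ does not depend on $B$ or $\tau$. The monotone class theorem extends this inequality to all events. If $\alpha^*(B)=0$, let $\tau\to0$ and then $\delta\to0$ to conclude that $\alpha(B)=0$. ∎

We can now define

$$r(x,x',y)=\frac{d\alpha^*}{d\alpha}=\frac{dm_{x'}}{dm_x}(y)\in(0,\infty),\qquad G=\log r+\kappa .$$

**Lemma 13.** *As $J\uparrow\mathbb Z$, we have $a_J(x',y)-a_J(x,y)\to G(x,x',y)$ in $\alpha$-probability.*

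*Proof.* Let $q,q^*,\hat q,\hat q^*$ be the densities, with respect to a common measure, of $\alpha|_J$, $\alpha^*|_J$, $\alpha^J$ and the image of $\alpha^J$ under exchange of $x$ and $x'$.

Martingale convergence gives $q^*/q\to r$ in $L^1(\alpha)$. By (15), both $\hat q/q-1$ and $(\hat q^*-q^*)/q$ tend to $0$ in $L^1(\alpha)$. Thus $\hat q^*/\hat q\to r$ in $\alpha$-probability.

The $(x,x')$-marginal of $\alpha^J$ is symmetric, so $\hat q^*/\hat q=f_J(x',y)/f_J(x,y)$ holds $\alpha^J$-a.s. By (15), it holds with $\alpha$-probability tending to one. Take logarithms and add $\kappa$. ∎

### D. Theorem 1 and Corollary 2

Take two $\lambda$-optimal channels, possibly equal. Let $Y$ and $\tilde Y$ be their outputs, conditionally independent given $X$. Write $\omega=(y,\tilde y)$. The law $\Theta$ of $(X,Y,\tilde Y)$ is stationary. Define

$$\Xi=\Pi(dx,dx')\,m_x(dy)\,\tilde m_x(d\tilde y),\qquad\Gamma(x,x',\omega)=G(x,x',y)-\tilde G(x,x',\tilde y).$$

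We will prove that $\Gamma=0$ $\Xi$-a.s.

*1) Integration by parts.* Put $\varphi=\mathbf 1\{\Gamma>0\}$ and

$$\xi(x,\omega)=\int\bigl[\varphi(x',x,\omega)\,r(x,x',y)\,\tilde r(x,x',\tilde y)-\varphi(x,x',\omega)\bigr]\,\gamma(dx'_\Delta\mid x).$$

Exchanging $x$ and $x'$ transforms $\Xi$ into $r\tilde r\,\Xi$. Hence $\xi\in L^1(\Theta)$, and every bounded measurable $\psi$ satisfies

$$E_\Xi\bigl[\varphi\cdot(\psi(x',\omega)-\psi(x,\omega))\bigr]=E_\Theta[\psi\,\xi].\tag{20}$$

*2) The averages of $\xi$ vanish.* Let $\mathcal I$ be the invariant $\sigma$-field of $\Theta$. For a bounded local $\psi$, apply (20) to $n^{-1}\sum_{i=1}^n\psi_i$. The left side is $O(1/n)$. By the ergodic theorem, the right side tends to

$$E_\Theta\bigl[\xi\,E(\psi\mid\mathcal I)\bigr]=E_\Theta\bigl[\psi\,E(\xi\mid\mathcal I)\bigr].$$

Since $\psi$ is arbitrary, $E(\xi\mid\mathcal I)=0$. Averaging over the $i$ with $\Delta+i\subset[1,n]$, we conclude that

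$$\operatorname{ave}_i\xi_i\to0\quad\text{in }L^1(\Theta).\tag{21}$$

*3) Tightness forces $\Gamma=0$.* Put $V_n(x,\omega)=a_n(x,y)-\tilde a_n(x,\tilde y)$. Let $\Xi_i$ be the analogue of $\Xi$ for $\Delta+i$. Apply the translates of (20) to the single function $\psi=\arctan V_n$, and average. By (21),

$$\operatorname{ave}_iE_{\Xi_i}\bigl[\varphi_i\cdot(\arctan V_n(x',\omega)-\arctan V_n(x,\omega))\bigr]\to0 .$$

By Lemma 13 and stationarity, $V_n(x',\omega)-V_n(x,\omega)-\Gamma_i$ tends to $0$ in $\Xi_i$-probability as $\min(i,n-i)\to\infty$. The function $\arctan$ is bounded and Lipschitz. Therefore, with $V_n=V_n(x,\omega)$,

$$\operatorname{ave}_iE_{\Xi_i}\bigl[\mathbf 1\{\Gamma_i>0\}\,(\arctan(V_n+\Gamma_i)-\arctan V_n)\bigr]\to0.\tag{22}$$

The integrand is nonnegative. Suppose that $\Xi\{\Gamma>c\}=p>0$ for some $c>0$. By (14), there is an $M$ with $\Theta\{|V_n|>M\}\le p/2$ for all $n$. Every expectation in (22) is then at least

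$$\frac p2\,\min_{|t|\le M}\,[\arctan(t+c)-\arctan t]>0,$$

which is a contradiction. Thus $\Gamma\le0$ a.s. Exchanging the channels gives $\Gamma=0$.

*4) Conclusion.* For $\Pi$-a.e. $(x,x')$, the variables $G(x,x',Y)$ and $\tilde G(x,x',\tilde Y)$ are independent and a.s. equal. Both are therefore equal to one constant, which we call $-\log z_\Delta(x,x')$. Then $r=e^{-\kappa}/z_\Delta$, which is (3). Integrating gives

$$z_\Delta(x,x')=\int e^{-\kappa_\Delta(x,x',y)}\,m_x(dy),\tag{23}$$

so $z_\Delta$ is measurable. Keep the first channel fixed and let the second range over all $\lambda$-optimal channels. This proves Theorem 1. ∎

If $Y$ is a function of $X$, then $m_x$ and $m_{x'}$ are equivalent point masses, and so are equal. Lemma 10 then gives rate zero. This proves Corollary 2. ∎

### E. Theorem 4 and Proposition 5

*1) Uniqueness.* Let $m$ be any probability kernel, stationary or not, that satisfies (23) for all $\Delta$. Consider the measure

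$$\mu_x(dy_\Delta)=e^{\lambda d_\Delta(x,y)}\,m_x(dy_\Delta).$$

Its transform (4) at $x'_\Delta$ equals $z_\Delta(x,x')<\infty$. By identifiability, two such kernels have the same $\mu_x$ for a.e. $x$, and hence the same marginal on $T^\Delta$. There are countably many intervals, so the kernels agree a.e. Together with Theorem 1, this proves uniqueness.

*2) Ergodic properties.* Let $U$ be a finite-valued stationary coding of the optimal pair $(X,Y)$. Suppose that $U$ has entropy rate zero and is independent of $X$. We claim that $U$ is a.s. constant.

Regard $(Y_i,U_i)$ as a reproduction letter, with a distortion measure that ignores $U_i$. Enlarging the alphabet in this way does not change $R$ or $F$. The enlarged channel is $\lambda$-optimal because $H(U_1^n)=o(n)$. So is the channel with a constant in place of $U$. By Theorem 1, the enlarged channel satisfies (3) with the original $z_\Delta$.

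Integrate that equation over an event $B\in\sigma(U)$ of positive probability. Since $B$ is independent of $X$, the kernel $\mathbb W(Y\in\cdot\mid X=x,B)$ satisfies (23). By step 1 it equals $m_x$. Thus $U$ is independent of $(X,Y)$. It is also a function of $(X,Y)$, which proves the claim.

Now let $B$ be an invariant event of $(X,Y)$. Its conditional probability given $X$ is invariant, and hence constant. The claim applied to $U_i\equiv\mathbf 1_B$ proves ergodicity.

A mixing regular source has trivial tail, so it is a Kolmogorov process. By Pinsker's theorem [11], such a process is independent of every zero-entropy process that is jointly stationary with it. The claim therefore applies to every finite-valued coding of zero entropy. This proves Theorem 4. ∎

*3) Identifiability.* In case (a), the matrix $(e^{-\lambda\rho(x,y)})$ has eigenvalues $1-e^{-\lambda}$ and $1+(|S|-1)e^{-\lambda}$. All its tensor powers are invertible, and by positivity the transform (4) is known at every word.

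In case (b), $\gamma_\Delta(\cdot\mid x)\ll P^\Delta$ is absolutely continuous. Up to a fixed positive factor, (4) is the Laplace transform of $e^{-\lambda|y|^2}\mu(dy)$ at $2\lambda a$. We thus have two Laplace transforms that are finite and equal on a set $A$ of positive Lebesgue measure. Both are analytic on the interior of the convex hull of $A$, which contains almost all of $A$. They therefore agree on an open set, and this determines the measure. This proves Proposition 5. ∎

### F. Limits of block channels

For a law on $S^n\times T^n$, its *averaged $k$-marginal* is the average of its marginals on the $n-k+1$ windows of length $k$. The next lemma is a standard compactness argument.

**Lemma 14.** *Assume (C). Consider laws of $(X_1^n,Y_1^n)$ with first marginal $P_n$ and with $E\,d_n/n$ bounded, along any sequence $n\to\infty$. Along a subsequence, all averaged marginals converge weakly to those of a test channel $\mathbb W$. Along that subsequence,*

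$$D(\mathbb W)\le\liminf\frac1nE\,d_n,\qquad I(\mathbb W)\le\liminf\frac1nI(X_1^n;Y_1^n).$$

*Proof.* The source marginal is fixed and the mean distortion is bounded, so (C) makes the averaged marginals tight. They are consistent and shift invariant up to errors $O(k/n)$. A diagonal argument gives $\mathbb W$. The distortion bound follows from lower semicontinuity.

Put $e_k=I(X_1^k;X_{\le0})$. Then

$$e_k-e_{k-1}=I(X_k;X_{<k})-I(X_k;X_1^{k-1})\to0$$

by (C), so $e_k=o(k)$. For consecutive disjoint windows $J$ of length $k$, the chain rule gives

$$I(X_1^n;Y_1^n)\ge\sum_J\,[I(X_J;Y_J)-e_k].$$

Sum this over the $k$ possible offsets. Mutual information is convex in the channel and weakly lower semicontinuous. Hence

$$\liminf\frac1nI(X_1^n;Y_1^n)\ge\frac1k\bigl[I_{\mathbb W}(X_1^k;Y_1^k)-e_k\bigr].$$

Let $k\to\infty$. ∎

*1) Theorem 6.* Lemma 14, applied to nearly optimal block channels, shows that $R(D)$ is achieved.

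Suppose that $R$ has distinct subgradients $-\lambda$ and $-\lambda'$ at some $D\in(D_{\min},D_{\max})$. An achieving channel satisfies (3) for both. Dividing the two densities shows that $d_\Delta(x',y)-d_\Delta(x,y)$ is $m_x$-a.s. constant in $y$. Then (3) gives $m_{x'}=m_x$, and Lemma 10 contradicts $R(D)>0$. So $R$ is differentiable, and its derivative is continuous by convexity.

Under identifiability, Theorem 4 gives uniqueness. If $R$ were affine on an interval, the channels achieving two points of that interval would be optimal for the same $\lambda$. Their distortions differ, which contradicts Theorem 4. ∎

*2) Theorem 7.* In part (a), every limit supplied by Lemma 14 achieves $R(D)$. Hence the averaged marginals converge to those of $\mathbb W_D$. The function

$$\phi=\Bigl|\frac1l\sum_{i=0}^{l-1}g_i-\int g\,d\mathbb W_D\Bigr|$$

is bounded, continuous and local. The error in (5) is at most $\operatorname{ave}_i\phi_i+O((k+l)/n)$. The $\limsup$ of its mean is therefore at most $\int\phi\,d\mathbb W_D$. By ergodicity, this tends to $0$ as $l\to\infty$.

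For part (b) we use Barron's pointwise converse argument [3]. Let $q$ be a strictly positive rational stochastic matrix from $T^k$ to $S^k$. For a given offset, define $q_n(x_1^n\mid y_1^n)$ by applying $q$ on consecutive windows and using the uniform law on the leftover coordinates. Kraft's inequality gives

$$E\left[\frac{e^{-L_n}\,q_n(X_1^n\mid Y_1^n)}{P_n(X_1^n)}\right]\le1 .$$

By the Borel–Cantelli lemma, a.s. for every $k$, $q$ and offset, we eventually have

$$L_n\ge-\log P_n(X_1^n)+\log q_n(X_1^n\mid Y_1^n)-2\log n .$$

Almost surely, every limit point $\mathbb W$ of the joint empirical distributions is a test channel with $D(\mathbb W)\le D$. Average the last inequality over the offsets and apply the Shannon–McMillan–Breiman theorem. With $h$ the entropy rate of the source,

$$R(D)\ge h+\frac1kE_{\mathbb W}\log q(X_1^k\mid Y_1^k).$$

The supremum of the right side over $q$ is $h-H_{\mathbb W}(X_1^k\mid Y_1^k)/k$. Letting $k\to\infty$ gives $I(\mathbb W)\le R(D)$. Hence $\mathbb W=\mathbb W_D$. ∎

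*3) Corollary 8.* If $\mathbb Q=\mathbb Q_D^*$, the marginals of $\mathbb W_D$ show that $R_\infty(\mathbb P,\mathbb Q,D)=R(D)$.

Conversely, suppose that this equality holds. Choose nearly minimizing laws $W^{(n)}$, with second marginals $\mu_n$. Then

$$H(W^{(n)}\|P_n\times Q_n)=I(X_1^n;Y_1^n)+H(\mu_n\|Q_n),$$

and the mutual information is at least $nR(D)$. So $H(\mu_n\|Q_n)=o(n)$, and Theorem 7(a) applies to $W^{(n)}$.

By (6), $Q_{lk}\le C^l(Q_k)^l$. For consecutive disjoint windows $J$ of length $k$, it follows that

$$H(\mu_n\|Q_n)\ge\sum_J\,[H(\mu_n|_J\,\|\,Q_k)-\log C].$$

Sum over the offsets, and use convexity and lower semicontinuity. The $k$-marginal of $\mathbb Q_D^*$ then has relative entropy at most $\log C$ with respect to $Q_k$, for every $k$. Hence $\mathbb Q_D^*\ll\mathbb Q$. Both laws are stationary and $\mathbb Q$ is ergodic, so they coincide. ∎

*4) Proposition 3.* By (9) and Lemma 14, every subsequential limit of the averaged marginals of the channels $v^{\tilde Q_n}$ is $\lambda$-optimal. Under $\Pi_{\Delta+i}$ put

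$$\zeta_{n,i}=\frac{Z_{\tilde Q_n}(x')}{Z_{\tilde Q_n}(x)}=\int e^{-\kappa_i}\,dv_x^{\tilde Q_n}.$$

Both $\zeta_{n,i}$ and $z=z_\Delta$ lie between fixed positive constants. For a local function $\varphi(x,x')$, we claim that

$$\operatorname{ave}_iE[\varphi_i\,\zeta_{n,i}]\to E_\Pi[\varphi\,z].\tag{24}$$

Replacing $\gamma$ by $\gamma^J$ costs $O(\varepsilon(J))$. It turns the left side into the average expectation of a local function of $(X,Y)$. Pass to a subsequential limit, let $J\uparrow\mathbb Z$, and apply (23). The result does not depend on the subsequence, which proves (24).

Approximation in $L^1(\Pi)$ extends (24) to $\varphi=1/z$. Thus $s=\zeta_{n,i}/z_i$, with $i$ uniform, satisfies $Es\to1$. Exchanging $x$ and $x'$ replaces $s$ by $1/s$, so $E[1/s]=Es$. Therefore $E[(s-1)^2/s]\to0$, and the proposition follows because $s$ and $z$ are bounded. ∎

## References

[1] M. Aizenman and J. Wehr, "Rounding effects of quenched randomness on first-order phase transitions," *Comm. Math. Phys.*, vol. 130, 1990.

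[2] S. Barbieri, R. Gómez, B. Marcus and S. Taati, "Equivalence of relative Gibbs and relative equilibrium measures for actions of countable amenable groups," arXiv:1809.00078.

[3] A. R. Barron, *Logically Smooth Density Estimation*, Ph.D. thesis, Stanford University, 1985.

[4] H. Berbee, "Periodicity and absolute regularity," *Israel J. Math.*, vol. 55, 1986.

[5] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

[6] T. Berger, "Explicit bounds to $R(D)$ for a binary symmetric Markov source," *IEEE Trans. Inform. Theory*, vol. 23, 1977.

[7] R. C. Bradley, "Basic properties of strong mixing conditions. A survey and some open questions," *Probab. Surveys*, vol. 2, 2005.

[8] J. Bricmont, J. L. Lebowitz and C.-E. Pfister, "On the equivalence of boundary conditions," *J. Statist. Phys.*, vol. 21, 1979.

[9] I. Csiszár, "On an extremum problem of information theory," *Studia Sci. Math. Hungar.*, vol. 9, 1974.

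[10] A. Dembo and I. Kontoyiannis, "Source coding, large deviations, and approximate pattern matching," *IEEE Trans. Inform. Theory*, vol. 48, 2002.

[11] E. Glasner, *Ergodic Theory via Joinings*. American Mathematical Society, 2003.

[12] R. M. Gray, "Information rates of autoregressive processes," *IEEE Trans. Inform. Theory*, vol. 16, 1970.

[13] R. M. Gray, "Rate distortion functions for finite-state finite-alphabet Markov sources," *IEEE Trans. Inform. Theory*, vol. 17, 1971.

[14] R. M. Gray, D. L. Neuhoff and J. K. Omura, "Process definitions of distortion-rate functions and source coding theorems," *IEEE Trans. Inform. Theory*, vol. 21, 1975.

[15] M. T. Harrison, "The generalized asymptotic equipartition property: Necessary and sufficient conditions," arXiv:0711.2666.

[16] M. Harrison and I. Kontoyiannis, "Maximum likelihood estimation for lossy data compression," in *Proc. 40th Allerton Conf.*, 2002.

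[17] A. Kanlis, S. Khudanpur and P. Narayan, "Typicality of a good rate-distortion code," *Problems Inform. Transmission*, vol. 32, 1996.

[18] I. Kontoyiannis and J. Zhang, "Arbitrary source models and Bayesian codebooks in rate-distortion theory," *IEEE Trans. Inform. Theory*, vol. 48, 2002.

[19] B. Krishnamachari, "A block hierarchy for rate-distortion and dispersion of binary Markov sources," arXiv:2603.07435, 2026.

[20] O. E. Lanford and D. Ruelle, "Observables at infinity and states with short range correlations in statistical mechanics," *Comm. Math. Phys.*, vol. 13, 1969.

[21] M. Z. Mao, R. M. Gray and T. Linder, "Rate-constrained simulation and source coding IID sources," arXiv:1008.2008.

[22] K. Petersen, A. Quas and S. Shin, "Measures of maximal relative entropy," *Ergodic Theory Dynam. Systems*, vol. 23, 2003.

[23] C. E. Shannon, "Coding theorems for a discrete source with a fidelity criterion," *IRE Nat. Conv. Rec.*, part 4, 1959.

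[24] T. Weissman and E. Ordentlich, "The empirical distribution of rate-constrained source codes," *IEEE Trans. Inform. Theory*, vol. 51, 2005.

[25] A. D. Wyner and J. Ziv, "Bounds on the rate-distortion function for stationary sources with memory," *IEEE Trans. Inform. Theory*, vol. 17, 1971.
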